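\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\h}{\mathsf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\newcommand{\cb}{\mathrm{cb}}

\begin{document}

\title[Hilbert transforms on mixed $q$-Gaussian algebras]{Hilbert transforms on mixed $q$-Gaussian algebras: Boundedness and complete boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Mei--Ricard theorem on free Hilbert transforms to all mixed $q$-Gaussian von Neumann algebras with $\sup_{a,b}|q_{ab}|<1$. The map which applies a bounded operator $u$ to the first letter of a Wick word is bounded on $L^p$ for $1<p<\infty$, with a constant independent of the number of generators. It is completely bounded if $p\leq 2$ or if the number of generators is finite. For $q$-Gaussian algebras with $q\neq0$ and infinitely many generators, and for $p>2$, it is completely bounded only when $u$ is a scalar. The proof rests on a Cotlar identity whose error decays exponentially with the degree. We also obtain a length reduction formula for $L^p$-norms, with constants independent of degree and dimension.
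\end{abstract}

\subjclass[2020]{Primary: 46L52; Secondary 46L07, 46L54, 42B15}
\keywords{mixed $q$-Gaussian von Neumann algebra, Hilbert transform, Cotlar identity, complete boundedness}
\maketitle

\section{Introduction}

This paper concerns the $L^p$-boundedness of Hilbert transforms on mixed $q$-Gaussian von Neumann algebras. These algebras were constructed by Bo\.zejko and Speicher \cite{BS91,BS94} from a real symmetric matrix $(q_{ab})_{a,b\in I}$. They are generated by the field operators $c_a+c_a^\dagger$ of a Fock representation of the relations
\[
c_a^\dagger c_b-q_{ab}\,c_bc_a^\dagger=\delta_{ab}.
\]
A constant matrix gives the $q$-Gaussian algebras, and the zero matrix gives Voiculescu's free semicircular systems. The polynomials in the generators have a linear basis of Wick words $e_w$, indexed by the words $w$ in the alphabet $I$.

The classical Hilbert transform multiplies $z^k$ by the sign of $k$. Its analogue on a free group multiplies a reduced word by a sign depending on the first letter. Whether this map is bounded on the noncommutative $L^p$-spaces was asked by Biane around 2000 (see \cite{MR}). Junge, Parcet and Xu \cite{JPX} obtained related estimates for words of a fixed length. Mei and Ricard \cite{MR} then proved complete boundedness for $1<p<\infty$ in all tracial amalgamated free products, by finding a free version of Cotlar's identity. Recently Lu and Xia \cite{LX} obtained $L^p$-bounded Hilbert transforms on graph products which satisfy a Haagerup-type inequality.

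For $q\neq0$ the corresponding question has, to our knowledge, remained unanswered. The available estimates are Nou's Khintchine inequality \cite{Nou} for $p=\infty$ and the inequalities of Junge and Lee \cite{JL} for finite $p$. Both concern a fixed degree, and their constants grow with it. Nor can the free case be transferred. The isomorphisms with free group factors in \cite{GS} require $q$ to be small and do not respect Wick words, and with infinitely many generators there is no such isomorphism \cite{Cas}.

A direct proof meets two obstacles. First, in a product of Wick words any letter can be contracted, so Cotlar's identity fails in every degree. Second, words with different first letters need not be orthogonal. The adjoint of a Hilbert transform is therefore a map of a different kind, and the case $p<2$ does not follow from the case $p>2$.

For a bounded operator $u$ on $\ell^2(I)$, let $H_u$ be the map which vanishes on scalars and applies $u$ to the first letter of a Wick word. Diagonal matrices of signs give the Hilbert transforms. Put $p^*=\max\{p,p/(p-1)\}$ and $\gamma=\log_2(1+\sqrt2)$. The following statement collects Theorems \ref{thm:bounded} and \ref{thm:notcb}.

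\begin{tw}\label{thm:main}
Let $\M$ be a mixed $q$-Gaussian algebra with $d\leq\infty$ generators and $|q_{ab}|\leq q<1$. Let $u$ be a bounded operator on $\ell^2(I)$ and let $1<p<\infty$.
\begin{enumerate}[(i)]
\item $H_u$ is bounded on $L^p(\M)$, with norm at most $C(p^*)^\gamma\|u\|$, where $C$ depends only on $q$.
\item $H_u$ is completely bounded on $L^p(\M)$ if $p\leq2$ or $d<\infty$.
\item If $p>2$, $d=\infty$ and $(q_{ab})$ is a non-zero constant matrix, then $H_u$ is completely bounded on $L^p(\M)$ if and only if $u$ is a scalar.
\end{enumerate}
\end{tw}

In particular, the decomposition of $L^p(\M)$ according to the first letter is always unconditional. In the situation of (iii), however, not one of its first-letter projections is completely bounded. Mei and Ricard found bounded, not completely bounded transforms on the free group which depend on two or more letters. Here the failure occurs for a single letter, and on one side of $p=2$ only. A difference between the ranges $p\leq2$ and $p>2$ was already observed, in fixed degree, by Junge and Lee \cite{JL}. Part (i) also yields a length reduction formula (Corollary \ref{cor:length}), an $L^p$-version of Bo\.zejko's bound for the free annihilation operators.

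We keep the passage from $p$ to $2p$ used in \cite{MR}, and show that the error in Cotlar's identity is exponentially small in the degree of the product. The error is measured by a norm which records all the ways of splitting a Wick word in two. To compare this norm with the operator norm we use an inversion formula with coefficients $q^{j(j-1)/2}$, of the kind used by Avsec \cite{Avs} and Wasilewski \cite{Was}. For finitely many generators we also need the convergence of a series $\sum_k (Cd)^kq^{k(k+1)/2}$. The same competition between the two factors produces the conjugate variables of Miyagawa and Speicher \cite{MS} and, in the mixed case, of Kumar \cite{Kum}.

Section \ref{sec:prelim} recalls the construction of the algebras and defines the transforms. Section \ref{sec:cotlar} proves a boundedness criterion (Proposition \ref{prop:cotlar}) and the commutator estimates needed to apply it. Section \ref{sec:main} contains the main results.

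\section{Mixed $q$-Gaussian algebras and their Hilbert transforms}\label{sec:prelim}

Fix a countable set $I$ of cardinality $d$, a number $0<q<1$, and a real symmetric matrix $(q_{ab})_{a,b\in I}$ with $|q_{ab}|\leq q$. The letter $C$ denotes a constant which depends only on $q$ and may change from line to line. Inner products are linear in the second variable. We write $\dagger$ for adjoints of operators between Fock spaces, and $*$ for the involution of the algebra.

Let $\A$ be the vector space with basis $e_w$, where $w$ runs over the finite words in $I$, and put $\Omega=e_\emptyset$. Define $c_ae_w=e_{aw}$. By \cite{BS94}, there is an inner product on $\A$ with $\|\Omega\|=1$ for which
\[
c_a^\dagger e_w=\sum_{s:\,w_s=a}\Big(\prod_{t<s}q_{aw_t}\Big)\,e_{w_1\cdots\widehat{w_s}\cdots w_r},\qquad w=w_1\cdots w_r .
\]
The completion is the Fock space $\F=\bigoplus_{r\geq0}\F_r$, graded by length, and $\F_1=\h:=\ell^2(I)$. Two words are orthogonal unless one is a rearrangement of the other. The operators $c_a$ are bounded. The \emph{mixed $q$-Gaussian algebra} $\M$ is the von Neumann algebra generated by the operators $s_a=c_a+c_a^\dagger$, and $\tau=\langle\Omega,\cdot\,\Omega\rangle$ is a faithful trace on it.

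We shall use the following maps on $\A$ and $\A\ot\A$. For words $v,w$ put $q(v,w)=\prod_{s,t}q_{v_sw_t}$.
\begin{itemize}
\item Concatenation: $m(e_v\ot e_w)=e_{vw}$.
\item Crossing: $\Psi(e_v\ot e_w)=q(v,w)\,e_w\ot e_v$, and $Q_ae_w=q(a,w)e_w$.
\item Free annihilation: $\ell_a\Omega=0$ and $\ell_ae_{bw}=\delta_{ab}e_w$.
\item Splitting: for $w$ of length $r$,
\[
\Delta e_w=\sum_{S\subseteq\{1,\ldots,r\}}\Big(\prod_{s<t,\ s\notin S,\ t\in S}q_{w_sw_t}\Big)\,e_{w|_S}\ot e_{w|_{S^c}}.
\]
\end{itemize}
Let $\Delta_{i,j}$ be the component of $\Delta$ in $\F_i\ot\F_j$, and put $\Delta_i=\sum_j\Delta_{i,j}$ and $\Delta^j=\sum_i\Delta_{i,j}$. Splitting the subset $S$ between two concatenated words gives
\begin{align}
\Delta m&=(m\ot m)\Psi_{23}(\Delta\ot\Delta),\label{eq:bialg}\\
\Delta_ic_a&=(c_a\ot1)\Delta_{i-1}+(Q_a\ot c_a)\Delta_i,\label{eq:rec}
\end{align}
where $\Psi_{23}$ acts on the two middle factors and $\Delta_{-1}=0$. The next lemma is known.

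\begin{lem}\label{lem:known}
\begin{enumerate}[(i)]
\item We have $\langle m(\xi\ot\eta),\zeta\rangle=\langle\xi\ot\eta,\Delta\zeta\rangle$. In particular $\Delta$ is coassociative. The maps $\Delta_i:\F\to\F_i\ot\F$ and $\Delta^j:\F\to\F\ot\F_j$, and their adjoints, which are given by $m$, have norm at most $C$.
\item We have $\sum_a\|\ell_a\xi\|^2\leq C\|\xi\|^2$ for $\xi\in\F$.
\end{enumerate}
\end{lem}

\begin{proof}
The identity in (i) follows by iterating the formula for $c_a^\dagger$. Let $G_r$ be the Gram operator of the words of length $r$, acting on $\h^{\ot r}$ with its usual norm. The identity says that $G_{i+j}=(G_i\ot G_j)\Delta_{i,j}$. On $\h^{\ot(i+j)}$, the norm of $\Delta_{i,j}$ is at most the Gaussian binomial coefficient $\binom{i+j}{i}_q\leq\prod_{k\geq1}(1-q^k)^{-1}$. Hence $G_{i+j}^2\leq C^2(G_i\ot G_j)^2$, and taking square roots proves (i).

Part (ii) is Bo\.zejko's inequality $1\ot G_{r-1}\leq CG_r$, which holds for every self-adjoint Yang--Baxter operator of norm at most $q$ \cite[Theorem 6]{Boz}. See also \cite[Lemma 2.1]{Kum}.
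\end{proof}

We recall the Wick formula \cite{BKS,Kro}. Let $W(e_w)$ be the operator obtained from $\Delta e_w$ by replacing each $e_v\ot e_{v'}$ with $c_{v_1}\cdots c_{v_i}c_{v'_1}^\dagger\cdots c_{v'_j}^\dagger$. Then $W(e_w)\Omega=e_w$. The commutation relations and \eqref{eq:rec} give $s_aW(e_w)=W(e_{aw})+W(c_a^\dagger e_w)$. So $W$ identifies $\A$ with the algebra of polynomials in the $s_a$, and $\F$ with $L^2(\M)$. From now on we omit $W$. The involution is $e_{w_1\cdots w_r}^*=e_{w_r\cdots w_1}$. If we put $(\xi\ot\eta)^*=\eta^*\ot\xi^*$, then $m$ commutes with $*$, and hence so does $\Delta$.

Let $\N=M_n(\C)$ with its usual trace, and let $\|\cdot\|_p$ be the norm of $L^p(\N\ot\M)$. Maps on $\A$ are extended to $\N\ot\A$ by the identity on $\N$. A map is \emph{completely bounded} on $L^p(\M)$ if these extensions are bounded uniformly in $n$. We refer to \cite{PX} for duality and interpolation of these spaces.

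For Hilbert spaces $E,E'$, let $s\in\N\ot E\ot\A$ and $t\in\N\ot\A\ot E'$. We write $s\cdot t\in\N\ot E\ot E'$ for the tensor obtained by multiplying the coefficients in $\N$ and pairing the two inner factors by $\xi\ot\eta\mapsto\langle\xi^*,\eta\rangle$. The Wick formula and Lemma \ref{lem:known}(i) give the product formula
\begin{equation}\label{eq:product}
xy=\sum_{i,j\geq0}x\circ_{ij}y,\qquad x\circ_{ij}y:=m(\Delta_ix\cdot\Delta^jy)\in\N\ot\F_{i+j},
\end{equation}
for $x,y\in\N\ot\A$. The sum is finite, and $(x\circ_{ij}y)^*=y^*\circ_{ji}x^*$.

For $u\in\mathbf{B}(\h)$ define
\[
H_u\Omega=0,\qquad H_ue_{aw}=m(ue_a\ot e_w).
\]
Thus $H_u\xi=m\big(\sum_aue_a\ot\ell_a\xi\big)$, and Lemma \ref{lem:known} gives
\begin{equation}\label{eq:L2}
\|H_u\|_{\mathbf{B}(\F)}\leq C\|u\|.
\end{equation}

\section{An approximate Cotlar identity}\label{sec:cotlar}

Throughout this section $I$ is finite. Constants which depend on $d$ are denoted by $K$.

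\subsection*{Splitting norms}

Let $t\in\N\ot E\ot E'$. Expanding $t$ in orthonormal bases of $E$ and $E'$ gives a block matrix with entries in $\N$. We denote its operator norm by $\|t\|_{E|E'}$ and its Hilbert--Schmidt norm by $\|t\|_2$. Neither depends on the bases, and both increase at most by the factor $\|A\|\|B\|$ when an operator $A\ot B$ is applied to $t$. If we use a basis $(\eta_\kappa)$ for the inner factor of $s$ and the basis $(\eta_\kappa^*)$ for that of $t$, then $s\cdot t$ is the product of the block matrices.

For $x\in\N\ot\A$ put
\[
|x|=\sup_{k\geq0}\|\Delta_kx\|_{\F_k|\F},\qquad\text{so that}\qquad|x^*|=\sup_{k\geq0}\|\Delta^kx\|_{\F|\F_k}.
\]
If $z$ is homogeneous, then $|z|=|z^*|$. If $\N=\C$, then
\begin{equation}\label{eq:scalar}
\|x\|_2\leq|x|\leq C\|x\|_2 .
\end{equation}
The second estimate in the next lemma is due to Nou \cite{Nou}. For constant $q_{ab}$, the first is proved for each homogeneous component in \cite{Avs,Was}. We need it for all components at once.

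\begin{lem}\label{lem:symbol}
For $x\in\N\ot\A$ and $z\in\N\ot\F_r$ we have $|x|\leq C\|x\|_\infty$ and $\|z\|_\infty\leq C(r+1)|z|$.
\end{lem}

\begin{proof}
By \eqref{eq:product}, the operator $z$ is a sum of $r+1$ terms $m(Z_k\ot1)\Delta_k$. Here $Z_k:\C^n\ot\F_k\to\C^n\ot\F_{r-k}$ is the block matrix $\Delta_{r-k,k}z$. This proves the second estimate.

Let $X_i:\C^n\ot\F\to\C^n\ot\F_i$ be the block matrix $\Delta_ix$, and let $P_r$ be the projection onto $\F_r$. Formula \eqref{eq:product} reads
\begin{equation}\label{eq:normal}
P_rx=\sum_{i+j=r}m(X_i\ot1)\Delta^j .
\end{equation}
To invert it, define $S_j$ on $\F_j$ by
\[
S_je_{w_1\cdots w_j}=(-1)^j\Big(\prod_{s<t}q_{w_sw_t}\Big)e_{w_j\cdots w_1}.
\]
Reversal of words is unitary, and the product is invariant under rearrangements. Hence $\|S_j\|\leq q^{j(j-1)/2}$. Moreover,
\begin{equation}\label{eq:antipode}
\sum_{k+l=j}m(1\ot S_l)\Delta_{k,l}=0\qquad(j\geq1).
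\end{equation}
Indeed, if $j\notin S$, then the subsets $S$ and $S\cup\{j\}$ in the definition of $\Delta$ contribute the same word with opposite coefficients. By \eqref{eq:normal}, associativity and coassociativity,
\[
\sum_{i+l=r}m(P_ix\ot S_l)\Delta^l=\sum_{i+j=r}m\Big(X_i\ot\sum_{k+l=j}m(1\ot S_l)\Delta_{k,l}\Big)\Delta^j,
\]
and this equals $X_r$ by \eqref{eq:antipode}. Therefore $\|X_r\|\leq C\sum_lq^{l(l-1)/2}\|x\|_\infty$.
\end{proof}

For $s\in\N\ot\F_i\ot\A$ put
\[
[s]=\max_{0\leq k\leq i}\|(\Delta_{k,i-k}\ot1)s\|_{\F_k|\F_{i-k}\ot\F}.
\]
Then $\|s\|_{\F_i|\F}\leq[s]$. Since $(\Delta_{k,i-k}\ot1)\Delta_i=(1\ot\Delta_{i-k})\Delta_k$, we also have
\begin{equation}\label{eq:bracket}
[\Delta_ix]\leq C|x|,\qquad[(\Delta^jy)^*]\leq C|y^*|.
\end{equation}

\begin{lem}\label{lem:cross}
Let $s\in\N\ot\F_i\ot\A$ and $t\in\N\ot\A\ot\F_j$. For $k\leq i$ and $l\leq j$ put
\[
Z_{kl}(s,t)=\Psi_{23}(\Delta_{k,i-k}\ot\Delta_{l,j-l})(s\cdot t).
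\]
Then
\begin{equation}\label{eq:cross}
\Delta_\nu\,m(s\cdot t)=\sum_{k+l=\nu}(m\ot m)Z_{kl}(s,t),\qquad
\|Z_{kl}(s,t)\|_{\F_k\ot\F_l|\F_{i-k}\ot\F_{j-l}}\leq q^{(i-k)l}[s][t^*].
\end{equation}
Consequently $|m(s\cdot t)|\leq C(i+1)[s][t^*]$, and for $x,y\in\N\ot\A$,
\begin{equation}\label{eq:circ}
|x\circ_{ij}y|\leq C(i+1)|x||y^*|,\qquad\|x\circ_{ij}y\|_2\leq C\min\{|x|\|y\|_2,\ \|x\|_2|y^*|\}.
\end{equation}
\end{lem}

\begin{proof}
The identity in \eqref{eq:cross} is \eqref{eq:bialg}. Choose orthonormal bases of $\F_{i-k}$ and $\F_l$ in which every vector is a combination of rearrangements of one word. In these bases $\Psi$ is the flip multiplied by scalars $\psi_{\alpha'\beta}$ of modulus at most $q^{(i-k)l}$.

Let $\sigma=(\sigma_{\alpha,(\alpha',\kappa)})$ be the block matrix of $(\Delta_{k,i-k}\ot1)s$, and let $\rho=(\rho_{(\kappa,\beta),\beta'})$ be that of $(1\ot\Delta_{l,j-l})t$. Their norms are at most $[s]$ and $[t^*]$. The entry of $Z_{kl}(s,t)$ in row $(\alpha,\beta)$ and column $(\alpha',\beta')$ is
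\[
\sum_\kappa\sigma_{\alpha,(\alpha',\kappa)}\,\psi_{\alpha'\beta}\,\rho_{(\kappa,\beta),\beta'}.
\]
So $Z_{kl}(s,t)=(\sigma\ot1)\,\mathrm{diag}(\psi)\,(1\ot\rho)$, where the middle index is $(\alpha',\kappa,\beta)$. This gives the estimate in \eqref{eq:cross}.

The sum in \eqref{eq:cross} has at most $i+1$ terms, which gives the bound for $|m(s\cdot t)|$ and, by \eqref{eq:bracket}, the first part of \eqref{eq:circ}. The second part is H\"older's inequality for the matrix product $\Delta_ix\cdot\Delta^jy$.
\end{proof}

\subsection*{A criterion for boundedness}

Let $f:\A\to\A$ be a linear map which preserves the degree. Put $\tilde f(x)=f(x^*)^*$ and
\[
D_{ij}(x,y)=f(x)\circ_{ij}y-f(x\circ_{ij}y).
\]
For a Hilbert transform of a free semicircular system, $D_{ij}$ vanishes whenever $i\geq1$. The next proposition shows that exponential decay in $i$ is enough.

\begin{prop}\label{prop:cotlar}
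Fix $\N$ and $\kappa\geq1$. Suppose that $\|f\|_{\mathbf{B}(\F)}\leq\kappa$ and that $f$ commutes with $\tilde f$ on $\F_r$ for $r\geq2$. Suppose also that for all $x,y\in\N\ot\A$, $i\geq1$ and $j\geq0$,
\begin{align}
|f(x)|&\leq\kappa|x|,\tag{A}\label{eq:A}\\
|D_{ij}(x,y)|&\leq\kappa(i+1)q^i\,|x||y^*|,\tag{B}\label{eq:B}\\
\|D_{ij}(x,y)\|_2&\leq\kappa q^i\min\{|x|\|y\|_2,\ \|x\|_2|y^*|\}.\tag{C}\label{eq:C}
\end{align}
Then $\|f(x)\|_p\leq C\kappa p^\gamma\|x\|_p$ for all $x\in\N\ot\A$ and $2\leq p<\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:circ} and \eqref{eq:A}, conditions \eqref{eq:B} and \eqref{eq:C} also hold for $i=0$, with $C\kappa$ in place of $\kappa$. Consider the error in Cotlar's identity,
\[
E(x,y)=f(x)\tilde f(y)-f(x\tilde f(y))-\tilde f(f(x)y)+\tilde ff(xy).
\]
Replacing each product by $\circ_{ij}$ gives $E=\sum_{i,j}E_{ij}$, where
\[
E_{ij}(x,y)=D_{ij}(x,\tilde f(y))-\tilde f(D_{ij}(x,y)).
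\]
By \eqref{eq:A} we have $|\tilde f(y)^*|\leq\kappa|y^*|$ for all $y$, and $|\tilde f(z)|\leq\kappa|z|$ for homogeneous $z$. Hence $E_{ij}$ satisfies \eqref{eq:B} and \eqref{eq:C} with the constant $C\kappa^2$.

If $r=i+j\geq2$, then $f$ and $\tilde f$ commute on $\F_r$, and so $E_{ij}(x,y)^*=E_{ji}(y^*,x^*)$. We may therefore use whichever of $i,j$ is larger. For all $i,j$ this gives
\begin{align*}
|E_{ij}(x,y)|&\leq C\kappa^2(r+1)q^{r/2}|x||y^*|,\\
\|E_{ij}(x,y)\|_2&\leq C\kappa^2q^{r/2}\min\{|x|\|y\|_2,\ \|x\|_2|y^*|\}.
\end{align*}
Now apply Lemma \ref{lem:symbol} and sum over $i,j$. We obtain
\[
\|E(x,y)\|_\infty\leq C\kappa^2\|x\|_\infty\|y\|_\infty,\qquad
\|E(x,y)\|_2\leq C\kappa^2\min\{\|x\|_\infty\|y\|_2,\ \|x\|_2\|y\|_\infty\}.
\]

The second estimate shows that $E$ is $L^2$-continuous on bounded sets. By Kaplansky's density theorem, $E$ extends to $\N\ot\M$ with the same bounds. Bilinear complex interpolation \cite[Theorem 4.4.1]{BL} between the two $L^2$-estimates bounds $E$ as a map $L^4\times L^4\to L^2$. Interpolating this with the $L^\infty$-estimate gives
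\begin{equation}\label{eq:error}
\|E(x,y)\|_p\leq C\kappa^2\|x\|_{2p}\|y\|_{2p}\qquad(2\leq p\leq\infty).
\end{equation}

We finish as in \cite{MR}. Let $b_p$ be the norm of $f$ on $\N\ot\A$ for $\|\cdot\|_p$. It is also the norm of $\tilde f$, and $b_2\leq\kappa$. Suppose that $b_p<\infty$, and take $y=x^*$, so that $\tilde f(y)=f(x)^*$. Then \eqref{eq:error} gives
\[
\|f(x)\|_{2p}^2\leq2b_p\|x\|_{2p}\|f(x)\|_{2p}+(b_p^2+C\kappa^2)\|x\|_{2p}^2 .
\]
Hence $b_{2p}\leq(1+\sqrt2)b_p+C\kappa$. This proves the claim when $p$ is a power of $2$, and interpolation gives the other values.
\end{proof}

\subsection*{Commutator estimates}

Let $\|u\|\leq1$. Write $h=H_u$, and let $g=h^\dagger$ be its adjoint on $\F$. The map $\tilde h$ acts on the last letter only, so it commutes with $h$ in degrees at least $2$. Taking adjoints, the same holds for $\tilde g$ and $g$. For $i\geq1$ we have
\begin{equation}\label{eq:exact}
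hm=m(h\ot1)\ \text{ on }\F_i\ot\F,\qquad\text{and hence}\qquad\Delta_ig=(g\ot1)\Delta_i .
\end{equation}
The other two relations hold only approximately. For $i\geq1$ put
\[
A_i=\Delta_ih-(h\ot1)\Delta_i:\F\to\F_i\ot\F,\qquad\text{so that}\qquad A_i^\dagger=gm-m(g\ot1).
\]

\begin{lem}\label{lem:comm}
We have $\|A_i\|\leq Cq^i$ for all $i\geq1$.
\end{lem}

\begin{proof}
Since $\sum_ac_a\ell_a=1$ on $\Omega^\perp$, formula \eqref{eq:rec} gives
\begin{equation}\label{eq:theta}
\Delta_i=\sum_a(c_a\ot1)\Delta_{i-1}\ell_a+\Theta_i,\qquad\Theta_i:=\sum_a(Q_a\ot c_a)\Delta_i\ell_a .
\end{equation}
The first sum intertwines $h$ and $h\ot1$, because $\ell_ah=\sum_bu_{ab}\ell_b$ and $hc_b=\sum_au_{ab}c_a$. Therefore
\begin{equation}\label{eq:Ai}
A_i=\Theta_ih-(h\ot1)\Theta_i .
\end{equation}
By Lemma \ref{lem:known}, the map $\xi\mapsto\sum_ae_a\ot\Delta_i\ell_a\xi$ into $\h\ot\F_i\ot\F$ has norm at most $C$. The map $\Theta_i$ follows it by $\bigoplus_aQ_a$ on $\h\ot\F_i$, which has norm at most $q^i$, and then concatenates the two outer factors. So $\|\Theta_i\|\leq Cq^i$, and \eqref{eq:L2} completes the proof.
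\end{proof}

To treat $h$ with matrix coefficients we need the same decay in the splitting norms. This is the only step where the dimension enters.

\begin{lem}\label{lem:finite}
There is a constant $K\leq C\exp(C\log^2(2d))$ such that, for every $\N$, every $x\in\N\ot\A$ and every $i\geq1$,
\[
|h(x)|\leq K|x|,\qquad[A_ix]\leq Kq^i|x| .
\]
\end{lem}

\begin{proof}
By \eqref{eq:rec} we have $|c_ax|\leq C|x|$. To estimate $\ell_ax$, apply $\ell_a\ot1$ to \eqref{eq:theta} with $i=k+1$. This gives
\[
\Delta_k\ell_ax=(\ell_a\ot1)\Delta_{k+1}x-\sum_b(\ell_aQ_b\ot c_b)\Delta_{k+1}\ell_bx .
\]
Thus the numbers $z_k=\max_a\|\Delta_k\ell_ax\|_{\F_k|\F}$ satisfy $z_k\leq C|x|+Cd\,q^{k+1}z_{k+1}$. They vanish for large $k$, so iteration gives
\[
|\ell_ax|\leq K_0|x|,\qquad K_0=C\sum_{l\geq0}(Cd)^lq^{l(l+1)/2}\leq C\exp(C\log^2(2d)).
\]
Since $h=\sum_{a,b}u_{ab}c_a\ell_b$, it follows that $|h(x)|\leq K_1|x|$ with $K_1=Cd^2K_0$.

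Next, $\Delta Q_a=(Q_a\ot Q_a)\Delta$, so $[(Q_a\ot c_a)s]\leq Cq^i[s]$ for $s\in\N\ot\F_i\ot\A$. Together with \eqref{eq:bracket}, this gives $[\Theta_ix]\leq CdK_0q^i|x|$.

Finally, expanding the last factor of $s$ in an orthonormal basis turns $s$ into a row $\hat s$ with entries in $\N\ot\F_i$. After padding with zeros, $\hat s$ is an element of $M_{n'}(\C)\ot\F_i$ for some $n'$, and $|\hat s|=[s]$. The bound for $h$ holds for every matrix size, so $[(h\ot1)s]\leq K_1[s]$. The second estimate of the lemma now follows from \eqref{eq:Ai}.
\end{proof}

\section{Boundedness and complete boundedness}\label{sec:main}

We return to an arbitrary countable set $I$. The first theorem contains parts (i) and (ii) of Theorem \ref{thm:main}.

\begin{tw}\label{thm:bounded}
Let $u\in\mathbf{B}(\h)$. The following estimates hold for $H_u$ acting on $L^p(\M)$.
\begin{enumerate}[(i)]
\item If $1<p\leq2$, then $\|H_u\|_{\cb}\leq C(p^*)^\gamma\|u\|$.
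\item If $2\leq p<\infty$, then $\|H_u\|\leq Cp^\gamma\|u\|$.
\item If $2\leq p<\infty$ and $d<\infty$, then $\|H_u\|_{\cb}\leq C\exp(C\log^2(2d))\,p^\gamma\|u\|$.
\end{enumerate}
\end{tw}

\begin{proof}
We may assume that $\|u\|\leq1$, and also that $I$ is finite. Indeed, the algebra of a subset of $I$ embeds in $\M$, preserving the trace and the Wick words. If $u_k$ are the compressions of $u$ to finite subsets increasing to $I$, then $H_{u_k}x\to H_ux$ in $L^2$ for $x\in\N\ot\A$. The norm $\|\cdot\|_p$ is lower semicontinuous for this convergence, and the constants in (i) and (ii) do not depend on $d$.

In each case we verify \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C}. The other hypotheses of Proposition \ref{prop:cotlar} were checked in \eqref{eq:L2} and before \eqref{eq:exact}.

\smallskip
(i) By duality it is enough to treat $f=g$ for $p\geq2$, with $\N$ arbitrary and $\kappa=C$. Condition \eqref{eq:A} follows from \eqref{eq:exact} and $\Delta_0g=(1\ot g)\Delta_0$. Let $i\geq1$, $s=\Delta_ix$ and $t=\Delta^jy$. By \eqref{eq:exact},
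\[
D_{ij}(x,y)=m\big((g\ot1)s\cdot t\big)-gm(s\cdot t)=-A_i^\dagger(s\cdot t).
\]
So \eqref{eq:C} follows from Lemma \ref{lem:comm}.

For \eqref{eq:B} we estimate $\Delta_\nu D_{ij}(x,y)$ for each $\nu$. If $\nu=0$, then Lemma \ref{lem:comm} bounds its norm by $Cq^i\|s\cdot t\|_{\C|\F_i\ot\F_j}$. This is at most $Cq^i|x||y^*|$, by \eqref{eq:cross} with $k=l=0$ and \eqref{eq:bracket}.

If $\nu\geq1$, then \eqref{eq:exact} and \eqref{eq:cross} give
\[
\Delta_\nu D_{ij}(x,y)=\sum_{k+l=\nu}\Big((m\ot m)Z_{kl}\big((g\ot1)s,t\big)-(gm\ot m)Z_{kl}(s,t)\Big).
\]
There are at most $i+1$ summands, of two kinds.
\begin{itemize}
\item If $k=0$, then $l\geq1$. Since $(g\ot1)s=\Delta_ig(x)$, both terms have norm at most $Cq^{il}|x||y^*|\leq Cq^i|x||y^*|$.
\item If $k\geq1$, then \eqref{eq:exact} lets us move $g$ to the first factor of $Z_{kl}(s,t)$. The summand is therefore $-(A_k^\dagger\ot m)Z_{kl}(s,t)$. It vanishes for $l=0$, because $A_k^\dagger=0$ on $\F_k\ot\F_0$. For $l\geq1$ its norm is at most $Cq^kq^{(i-k)l}|x||y^*|\leq Cq^i|x||y^*|$.
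\end{itemize}
This proves \eqref{eq:B}.

\smallskip
(ii) Take $f=h$. For $i\geq1$, formula \eqref{eq:exact} gives
\begin{equation}\label{eq:Dh}
D_{ij}(x,y)=m(A_ix\cdot\Delta^jy).
\end{equation}
Let $\N=\C$. By Lemma \ref{lem:comm} we have $\|D_{ij}(x,y)\|_2\leq Cq^i\|x\|_2\|y\|_2$. In view of \eqref{eq:scalar} and \eqref{eq:L2}, all three conditions hold with $\kappa=C$.

\smallskip
(iii) Take $f=h$, with $\N$ arbitrary. Condition \eqref{eq:A} is the first estimate of Lemma \ref{lem:finite}. By \eqref{eq:Dh} and Lemmas \ref{lem:cross} and \ref{lem:finite},
\[
|D_{ij}(x,y)|\leq C(i+1)[A_ix]\,|y^*|\leq CK(i+1)q^i|x||y^*| .
\]
Also, $\|D_{ij}(x,y)\|_2$ is bounded both by $C[A_ix]\,\|y\|_2$ and by $C\|A_ix\|_2|y^*|$. So \eqref{eq:C} follows from Lemmas \ref{lem:finite} and \ref{lem:comm}, and we may take $\kappa=CK$.
\end{proof}

The next theorem shows that the assumption $d<\infty$ in (iii) cannot be dropped.

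\begin{tw}\label{thm:notcb}
Suppose that $d=\infty$ and $q_{ab}=\theta$ for all $a,b$, where $0<|\theta|<1$. Let $2<p<\infty$. Then $H_u$ is completely bounded on $L^p(\M)$ if and only if $u$ is a scalar.
\end{tw}

\begin{proof}
The map $H_1=\mathrm{id}-\tau$ is completely bounded. Conversely, suppose that $H_u$ is completely bounded and that $u$ is not a scalar. We take $q=|\theta|$.

For a constant matrix, the construction of Section \ref{sec:prelim} does not depend on the choice of a real orthonormal basis of $\h$. Moreover, every real orthogonal operator $o$ induces a trace preserving automorphism of $\M$ which acts as $o^{\ot r}$ on $\F_r$ \cite{BKS}. This automorphism conjugates $H_u$ to $H_{ouo^{-1}}$.

Choose a real unit vector $e_0$ which is not an eigenvector of $u$. Let $P$ be the projection onto $\C e_0$, and put
\[
v=u-(1-2P)u(1-2P)=2(Pu+uP)-4PuP .
\]
Then $H_v$ is completely bounded, and $\xi:=ve_0=2(1-P)ue_0$ is non-zero. Given $n$, choose real orthonormal vectors $e_1,\ldots,e_n$ orthogonal to $e_0$, $\xi$ and $u^\dagger e_0$. Then $ve_a=0$ for $1\leq a\leq n$. All the vectors we use lie in the complexification of a finite dimensional real subspace, so Section \ref{sec:cotlar} applies.

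Let $\N=M_n(\C)$, with matrix units $\varepsilon_{ab}$. For an array $X=(X_{ab})_{a,b=1}^n$ of elements of $\N$, let $\|X\|$ be its norm as a block matrix, and put $X^t_{ab}=X_{ba}$. The array $U_{ab}=\varepsilon_{ba}$ satisfies $\|U\|=1$ and $\|U^t\|=n$. Written as a single row or a single column, it has norm $\sqrt n$, and its Hilbert--Schmidt norm is $n$. Define
\[
B=U+\theta^3U^t,\qquad A=-\frac{\theta^2}{1-\theta^2}\,(B^t-\theta B).
\]
These arrays satisfy
\begin{equation}\label{eq:AB}
A+\theta A^t+\theta^2B^t=0,\qquad B+\theta(A+\theta A^t)=(1-\theta^6)U .
\end{equation}
Our test element is
\[
x=\sum_{a,b=1}^n\Big(A_{ab}\ot(e_{0ab}+e_{ab0})+B_{ab}\ot e_{a0b}\Big)\in\N\ot\F_3 .
\]

We first bound $\|x\|_p$ from above. By Lemma \ref{lem:known}, in degrees at most $3$ we may compute norms as if the words were orthonormal, at the cost of a factor $C$. Thus $\|x\|_2\leq Cn$, and the row $\Delta_{0,3}x$ and the column $\Delta_{3,0}x$ have norm at most $C\sqrt n$. The two other splittings are given by
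\begin{align*}
\Delta_{1,2}\,e_{w_1w_2w_3}&=e_{w_1}\ot e_{w_2w_3}+\theta\,e_{w_2}\ot e_{w_1w_3}+\theta^2e_{w_3}\ot e_{w_1w_2},\\
\Delta_{2,1}\,e_{w_1w_2w_3}&=e_{w_1w_2}\ot e_{w_3}+\theta\,e_{w_1w_3}\ot e_{w_2}+\theta^2e_{w_2w_3}\ot e_{w_1}.
\end{align*}
The coefficients of $e_a\ot e_{b0}$ in $\Delta_{1,2}x$, and those of $e_{0a}\ot e_b$ in $\Delta_{2,1}x$, form the array $A+\theta A^t+\theta^2B^t$. The coefficients of $e_a\ot e_{0b}$ in $\Delta_{1,2}x$, and those of $e_{a0}\ot e_b$ in $\Delta_{2,1}x$, form the array $B+\theta(A+\theta A^t)$. By \eqref{eq:AB}, both arrays have norm at most $1$. In the remaining terms one tensor factor is $e_0$, so they form a single row or a single column of norm at most $C\sqrt n$. Hence $|x|\leq C\sqrt n$. Lemma \ref{lem:symbol} gives $\|x\|_\infty\leq C\sqrt n$, and so
\begin{equation}\label{eq:upper}
\|x\|_p\leq\|x\|_2^{2/p}\|x\|_\infty^{1-2/p}\leq Cn^{1/2+1/p}.
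\end{equation}

We now bound $\|H_vx\|_p$ from below. The estimate $\|\Delta_{2,1}z\|_{\F_2|\F_1}\leq C\|z\|_p$ holds for $p=2$ by Lemma \ref{lem:known}. It holds for $p=\infty$ by Lemma \ref{lem:symbol} and Kaplansky's theorem. By interpolation it holds for all $p\geq2$. We apply it to
\[
z=H_vx=\sum_{a,b}A_{ab}\ot m(\xi\ot e_{ab}).
\]
Let $\ell_\xi$ be the free annihilation operator of $\xi$, which has norm at most $C\|\xi\|$. Since $\xi$ is orthogonal to $e_1,\ldots,e_n$, the tensor $(\ell_\xi\ot1)\Delta_{2,1}z$ is the array $\|\xi\|^2(A+\theta A^t)$. Therefore
\[
C\|H_vx\|_p\geq\|\xi\|\,\|A+\theta A^t\|=\theta^2\|\xi\|\,\|U^t+\theta^3U\|\geq\theta^2\|\xi\|(n-1).
\]
As $p>2$ and $n$ is arbitrary, this and \eqref{eq:upper} contradict the complete boundedness of $H_v$.
\end{proof}

\begin{rem}
(1) If all $q_{ab}$ vanish, then $H_u^\dagger=H_{u^\dagger}$. Theorem \ref{thm:bounded}(i) then gives complete boundedness for all $1<p<\infty$ and all $d$, in agreement with \cite{MR}.

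(2) Let $q_{ab}=\theta\neq0$, $3\leq d<\infty$ and $p>2$. The same test element, with $v=P$, $\xi=e_0$ and $n=d-1$, shows that the projection onto the words with a given first letter has completely bounded norm at least $c_\theta d^{1/2-1/p}$ for some $c_\theta>0$. We do not know the exact order of growth in $d$. We also do not address weak type $(1,1)$ estimates, or the non-tracial $q$-Araki--Woods algebras.
\end{rem}

We end with an analogue of the length reduction formula of \cite{MR}. For $p=2$ it is Bo\.zejko's inequality, together with its converse.

\begin{cor}\label{cor:length}
Let $2\leq p<\infty$, and let $x\in\A$ satisfy $\tau(x)=0$. Put $x_a=\ell_ax$. Then
\[
\frac{1}{Cp^\gamma}\,\|x\|_p\leq\Big\|\Big(\sum_{a\in I}x_a^*x_a\Big)^{1/2}\Big\|_p\leq Cp^\gamma\|x\|_p .
\]
The constant depends neither on the degree of $x$ nor on $d$.
\end{cor}

\begin{proof}
We may assume that $I$ is finite. Add a copy $a'$ of each letter $a\in I$, and extend the matrix $(q_{ab})$ by zeros. Let $u$ be the partial isometry which maps $e_a$ to $e_{a'}$ and vanishes on the new letters. Then
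\[
y:=H_ux=\sum_as_{a'}x_a,\qquad H_{u^\dagger}y=x .
\]
By Theorem \ref{thm:bounded}(ii), the norms $\|x\|_p$ and $\|y\|_p$ are equivalent with constant $Cp^\gamma$. It remains to compare $\|y\|_p$ with the square function, which is a standard argument (compare \cite{JPX}).

The conditional expectation onto $\M$ maps $y^*y$ to $\sum_ax_a^*x_a$. Hence $\|(\sum_ax_a^*x_a)^{1/2}\|_p\leq\|y\|_p$.

For the converse, the Wick formula gives $c_{a'}^\dagger zc_{b'}=\delta_{ab}\tau(z)$ for $z\in\M$. For any family $(z_a)$ in $\M$ it follows that
\[
\Big\|\sum_ac_{a'}z_a\Big\|^2=\Big\|\sum_az_a^*z_a\Big\|,\qquad
\Big\|\sum_ac_{a'}^\dagger z_a\Big\|^2=\sum_a\tau(z_az_a^*)\leq\Big\|\sum_az_a^*z_a\Big\| .
\]
So the map $(z_a)\mapsto\sum_as_{a'}z_a$ has norm at most $2$ on the column space over $L^\infty(\M)$. It is isometric on the column space over $L^2(\M)$. Interpolation gives $\|y\|_p\leq2\|(\sum_ax_a^*x_a)^{1/2}\|_p$.
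\end{proof}

\end{document}
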